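\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Schur}{\mathbb{S}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\theenumi}{(\roman{enumi})}
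\renewcommand{\labelenumi}{\theenumi}

\title{Brill's equations, traces, and the scheme structure\\ of the Chow variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forms of degree $d$ that split into linear factors make up a Chow variety.
Brill and Gordan described this variety as a set by explicit equations of degree $d+1$.
We decide, in every degree and every number of variables, whether these equations define it as a scheme.
Apart from binary forms and forms of degree at most two, they do so in exactly two cases: ternary cubics and ternary quartics.
We also determine the whole non-reduced locus.
It consists of the split forms divisible by a fifth power in three variables, and by a cube in four or more variables.
The nilpotency order is unbounded, both in the degree and in the number of variables.
The proof reads Brill's equations over an arbitrary base as a Cayley--Hamilton identity, and detects the missing equations by differential invariants of hypersurfaces.
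\end{abstract}

\medskip
{\footnotesize\noindent\textbf{keywords:}
Chow variety, Brill's equations, scheme theoretic equations, multisymmetric functions, apolarity, differential invariants.}

\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed and of characteristic zero. All algebras are commutative unless stated otherwise.

Fix a vector space $U$ of dimension $n+1\geqslant 2$ and an integer $d\geqslant 1$.
We view the elements of $S^dU$ as forms of degree $d$ on $U^*$.
The \emph{Chow variety}
\[
  \Ch_d=\{[x_1\cdots x_d]\mid x_i\in U\setminus\{0\}\}\subset\PP(S^dU)
\]
parametrises the effective zero-cycles of degree $d$ in $\PP U$, and we give it the reduced structure.
Brill constructed a covariant of degree $d+1$ that vanishes on $\Ch_d$; we recall it in \S\ref{sec_covariant}.
Its coefficients are \emph{Brill's equations}, and we call their zero scheme $\Br_d\subset\PP(S^dU)$ the \emph{Brill scheme}.

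The earlier results closest to ours are the following.
\begin{itemize}
\item The reduced subscheme of $\Br_d$ is $\Ch_d$. This is the theorem of Brill and Gordan \cite{Brill,Gordan}; modern proofs are in \cite[Ch.~4, \S2]{GKZ} and \cite{Briand}.
\item The span of Brill's equations was determined as a $\GL(U)$-module by Guan \cite{Guan}.
\item In general these equations do not generate the homogeneous ideal of $\Ch_d$, an observation usually attributed to Weyman. See \cite{Briand} and \cite[Ch.~9]{Landsberg} for the search for further equations.
\item Locally, the ideal of $\Ch_d$ consists of the relations among multisymmetric functions \cite{BR,Vaccarino}. Domokos and Pusk\'as \cite{DP} found the minimal relations for $d=3$, and a minimal relation of weight $2d$ for general $d$.
\end{itemize}
A system of equations can define a variety as a scheme without generating its homogeneous ideal.
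So these results leave the question of when $\Br_d=\Ch_d$.
Equivalently, does Brill's test recognise the families of zero-cycles over a non-reduced base?
We are not aware of an earlier answer covering all $d$ and $n$. We give one here, point by point.

\subsection{The reduced locus of the Brill scheme}

\begin{theorem}\label{thm_main}
Let $F=x_1^{\mu_1}\cdots x_r^{\mu_r}\in S^dU$, where the $x_i$ are pairwise non-proportional, and let $\mu=\max_i\mu_i$.
Then $\Br_d$ is reduced at $[F]$ if and only if
\[
   (\mu-1)\cdot\min(n-1,\mu)\leqslant 3 .
\]
Explicitly, this happens if and only if $n=1$, or $n=2$ and $\mu\leqslant 4$, or $n\geqslant 3$ and $\mu\leqslant 2$.
\end{theorem}

\begin{corollary}\label{cor_main}
Brill's equations define $\Ch_d$ as a scheme if and only if $n=1$, or $d\leqslant 2$, or $n=2$ and $d\in\{3,4\}$.
\end{corollary}

The proofs are in Section~\ref{sec_proofs}. Their main ingredients are Propositions~\ref{prop_CH}, \ref{prop_separation} and~\ref{prop_inequalities}.
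We point out two features of the statements.
\begin{itemize}
\item The answer at a point depends on the largest multiplicity and on $n$, but not on $d$.
\item For $d=3$ and $n\geqslant 3$, an equation that Brill's system misses is a Gram determinant, which is among the minimal relations of \cite{DP}. The failure for ternary forms has a different cause, namely the square of the curvature of a plane curve.
\end{itemize}

\subsection{The size of the nilradical}

Let $\mathcal N$ be the ideal sheaf of $\Ch_d$ in $\Br_d$, that is, the nilradical of $\Br_d$.
No fixed power of the ideal of the Chow variety lies locally in Brill's ideal for all $d$ and $n$.

\begin{theorem}\label{thm_nilpotency}
We have $\mathcal N^e\neq0$ for $e=\lfloor d/3\rfloor\cdot\lfloor n/3\rfloor$.
If $n\geqslant2$, then also $\mathcal N^{e}\neq0$ for $e=\lfloor d/5\rfloor$.
\end{theorem}

\subsection{Overview}

In Section~\ref{sec_base} we attach a trace functional to a family of forms.
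We show that Brill's equations say exactly that the linear functions satisfy their characteristic polynomials modulo the annihilator of this trace.
This reduces the problem to pure powers.
Section~\ref{sec_invariants} treats the linear functionals that detect missing equations at a pure power.
Each of them produces two invariants of hypersurface germs, which bound its highest weight from opposite sides.
Section~\ref{sec_proofs} proves the main results.

\section{Brill's equations over a base}\label{sec_base}

In this section we describe the $A$-points of $\Br_d$ for a $\kk$-algebra $A$.
We compare closed subschemes by their points with values in finite local algebras, and we use annihilators over such a base.
See \cite[Prop.~2.2 and \S5]{BK} for these two tools in the setting of catalecticant minors.

\subsection{Brill's covariant}\label{sec_covariant}

Let $F\in A\otimes S^dU$. For $\zeta,\xi\in U^*$ write
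$F(\zeta+t\xi)=\sum_{j=0}^d F_jt^j$, so that $F_0=F(\zeta)$.
Let $N_d$ be the polynomial expressing the $d$-th power sum in the elementary symmetric functions, and set
\[
  Q_F(\xi;\zeta)=N_d(F_1,\,F_0F_2,\,\dots,\,F_0^{d-1}F_d).
\]
This has degree $d$ in $F$ and degree $d$ in $\xi$.
For a second form $G$ of degree $d$, the \emph{vertical product} $F\odot G$ is linear in $G$ and is determined by
\[
  (F\odot x^d)(\xi,\eta)=F\bigl(\eta(x)\xi-\xi(x)\eta\bigr)
  \qquad\text{for } x\in U \text{ and } \xi,\eta\in U^*.
\]
Up to a non-zero constant, Brill's covariant is
\[
  B_F(\xi,\eta,\zeta)=\bigl(F\odot Q_F(\,\cdot\,;\zeta)\bigr)(\xi,\eta).
\]
Brill's equations are its coefficients as a polynomial in $\xi,\eta,\zeta$.

\subsection{Traces and the Cayley--Hamilton identity}

Choose a non-zero $\zeta_0\in U^*$.
Let $\Aff=\{x\in U\mid\zeta_0(x)=1\}$ and let $S$ be its coordinate ring.
Then $U^*$ is the space of affine functions in $S$, with $\zeta_0=1$.
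After choosing an origin in $\Aff$ we have $S=\Sym V$, where $V$ is the $n$-dimensional space of linear functions.
Let $\mm\subset S$ be the ideal of the origin.
We call $F\in A\otimes S^dU$ \emph{monic} if $F(1)=1$.
The monic forms are the $A$-points of an affine chart of $\PP(S^dU)$, and such charts cover the projective space as $\zeta_0$ varies.

\begin{definition}
The \emph{trace} of a monic form $F$ is the $A$-linear map $\tau\colon A\otimes S\to A$ determined by $\tau(1)=d$ and
\begin{equation}\label{eq_trace}
   \log F(1+v)=\tau\bigl(\log(1+v)\bigr),
\end{equation}
as formal power series in $v\in V$. Its \emph{annihilator} is the ideal
\[
  \Ann(\tau)=\{g\in A\otimes S\mid \tau(ug)=0\text{ for all }u\in S\}.
\]
The \emph{characteristic polynomial} of $v\in V$ is $\chi_v(T)=F(T\cdot 1-v)\in A[T]$.
\end{definition}

Since $F$ is homogeneous of degree $d=\tau(1)$, the identity \eqref{eq_trace} also holds with $v$ ranging over $U^*$.
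In particular, $\tau$ does not depend on the origin.
The polynomial $\chi_v$ is monic of degree $d$, and $\tau(v^j)$ is the $j$-th power sum of its roots.
If $F=x_1\cdots x_d$ with $x_i\in\Aff$, then $\tau(u)=\sum_i u(x_i)$.

\begin{proposition}\label{prop_CH}
A monic form $F\in A\otimes S^dU$ satisfies Brill's equations if and only if $\chi_v(v)\in\Ann(\tau)$ for every $v\in V$.
\end{proposition}

\begin{proof}
Put $\zeta=1+\varepsilon$ and expand in formal power series in $\varepsilon\in U^*$.
Then $F(\zeta)$ is a unit, and \eqref{eq_trace} gives
\[
  \log\frac{F(\zeta+t\xi)}{F(\zeta)}=\tau\bigl(\log(1+t\xi/\zeta)\bigr).
\]
As $N_d$ is weighted homogeneous, it follows that $Q_F(\xi;\zeta)=F(\zeta)^d\,\tau(\zeta^{-d}\xi^d)$.
Define $G_{\xi,\eta}\in A\otimes S$ by $G_{\xi,\eta}(x)=F(\eta(x)\xi-\xi(x)\eta)$.
By linearity of the vertical product,
\[
   B_F(\xi,\eta,\zeta)=F(\zeta)^d\,\tau\bigl((1+\varepsilon)^{-d}\,G_{\xi,\eta}\bigr).
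\]
All coefficients of the binomial series $(1+\varepsilon)^{-d}$ are non-zero, and the powers of affine functions span $S$.
Hence $B_F=0$ if and only if $G_{\xi,\eta}\in\Ann(\tau)$ for all $\xi,\eta\in U^*$.

It remains to check that the $G_{\xi,\eta}$ and the $\chi_v(v)$ generate the same ideal of $A\otimes S$.
In one direction, $G_{1,v}=\chi_v(v)$.
In the other, let $v_1,\dots,v_n$ be a basis of $V$.
The affine function $\eta(x)\xi-\xi(x)\eta$ vanishes at $x$, so it equals $\sum_i a_i(x)\,(v_i(x)\cdot1-v_i)$ for some $a_i\in S$.
Therefore $G_{\xi,\eta}$ lies in the ideal generated by the coefficients of
$F\bigl(\sum_i t_i(v_i(x)\cdot1-v_i)\bigr)$
as a polynomial in $t_1,\dots,t_n$.
These coefficients are $\kk$-linear combinations of the elements $\chi_v(v)$.
\end{proof}

\begin{example}\label{ex_exterior}
Let $A$ be the even part of the exterior algebra on two copies $\theta(V)$ and $\theta'(V)$ of $V$.
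Put $q(v)=\theta(v)\theta'(v)$, with polar form $q(u,v)$.
Consider the monic cubic
\[
  F(c+v)=c^3+c\,q(v)\qquad (c\in\kk,\ v\in V).
\]
Since $q(v)^2=0$, we have $\tau(v^2)=-2q(v)$, and $\tau$ vanishes in all other positive degrees.
Moreover $\chi_v(v)=v^3+q(v)v$.
For homogeneous $u$, the value $\tau(u\chi_v(v))$ is zero for degree reasons unless $u\in V$.
In that case it equals $-2q(v)q(u,v)=0$.
So $F$ satisfies Brill's equations.

Three points span at most a plane.
Hence the $3\times3$ minors of the covariance matrix
$\bigl(\tau(v_iv_j)-\frac13\tau(v_i)\tau(v_j)\bigr)$ lie in the ideal of $\Ch_3$.
For our $F$ this matrix is $(-2q_{ij})$, where $q_{ij}=q(v_i,v_j)$.
Writing $a_i=q_{ii}$, we find $q_{ij}^2=-\frac12a_ia_j$ for $i\neq j$, and $q_{12}q_{23}q_{31}=\frac14a_1a_2a_3$. Thus
\[
  \det(q_{ij})_{1\leqslant i,j\leqslant3}=\bigl(1+\tfrac12+\tfrac32\bigr)a_1a_2a_3=3a_1a_2a_3 .
\]
So a product of $\lfloor n/3\rfloor$ principal minors on disjoint triples is non-zero in $A$.
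\end{example}

\subsection{Multisymmetric functions}\label{sec_multisym}

Let $\Lambda=\Sym(\mm)$ be the polynomial ring on the vector space $\mm$.
We write $p_u$ for the generator corresponding to $u\in\mm$.
The grading of $S$ induces a grading of $\Lambda$ by \emph{weight}, with finite-dimensional pieces and irrelevant ideal $\Lambda_+$.
For $u_1,\dots,u_j\in\mm$ put
\[
  [u_1,\dots,u_j]=\sum_{\sigma\in\Sg_j}\sgn(\sigma)
  \prod_{C\text{ cycle of }\sigma}p_{\prod_{i\in C}u_i}.
\]
This bracket is symmetric and multilinear. We write $f^{\times j}$ for $j$ entries equal to $f$.
The brackets satisfy Frobenius' recursion
\begin{equation}\label{eq_recursion}
  p_u\,[u_1,\dots,u_j]=[u,u_1,\dots,u_j]+\sum_{i=1}^j[u_1,\dots,uu_i,\dots,u_j].
\end{equation}

We recall some standard facts \cite{BR,Vaccarino}, with their short proofs.
A bracket equals $p_{u_1}\cdots p_{u_j}$ plus products with fewer factors.
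So $\Lambda=\bigoplus_{j\geqslant0}\Lambda^{(j)}$, where $\Lambda^{(j)}\simeq S^j\mm$ is spanned by the brackets with $j$ entries.
Map $\Lambda$ to the functions on $\Aff^N$ by $p_u\mapsto\sum_{a=1}^Nu(x_a)$.
By \eqref{eq_recursion}, the bracket $[u_1,\dots,u_j]$ goes to the sum of $u_1(x_{a_1})\cdots u_j(x_{a_j})$ over pairwise distinct indices.
Thus the brackets with $j>N$ go to zero.
The brackets of monomials with $j\leqslant N$ go to non-zero multiples of the distinct orbit sums of monomials.
Two consequences follow.
\begin{itemize}
\item An identity in $\Lambda$ can be checked by evaluating it on $N$ points, for all $N$.
\item The ideal $I=\bigoplus_{j>d}\Lambda^{(j)}$ satisfies $\Lambda/I=(S^{\otimes d})^{\Sg_d}$.
\end{itemize}

For $v\in V$ let $e_j(v)=[v^{\times j}]/j!$ be the $j$-th elementary symmetric function.
Sending $p_u$ to $\tau(u)$ identifies the coordinate ring of the monic chart with $\Lambda/(e_j(v)\mid j>d,\ v\in V)$.
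Indeed, \eqref{eq_trace} reads $F(1+v)=\sum_je_j(v)$.
In this chart, $\Ch_d$ has coordinate ring $\Lambda/I$, so it is the symmetric power $\Aff^d/\Sg_d$.

\begin{lemma}\label{lem_J}
In the monic chart, $\Br_d$ has coordinate ring $\Lambda/J$, where
\[
   J=\bigl([u,v^{\times d}]\mid u\in\mm,\ v\in V\bigr)\subset I .
\]
Moreover, $[u,v^{\times j}]\in J$ for all $j\geqslant d$, $u\in\mm$ and $v\in V$.
\end{lemma}

\begin{proof}
Evaluating on points gives
\begin{equation}\label{eq_hook}
  \frac1{j!}[u,v^{\times j}]
  =\sum_{i=0}^j(-1)^i\,p_{uv^i}\,e_{j-i}(v)
  =p_u\,e_j(v)-\frac1{(j-1)!}[uv,v^{\times(j-1)}].
\end{equation}
Since $j!\,e_j(v)=[v,v^{\times(j-1)}]$, induction on $j$ shows that $e_j(v)$ and $[u,v^{\times j}]$ lie in $J$ for all $j>d$.
In particular, $\Lambda/J$ is a quotient of the ring of the chart.

For $j=d$, the middle expression in \eqref{eq_hook} is $(-1)^d\tau(u\chi_v(v))$.
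The remaining condition $\tau(\chi_v(v))=0$ is Newton's identity and holds for every monic form.
The claim now follows from Proposition~\ref{prop_CH}.
\end{proof}

\subsection{Separating the factors}

\begin{proposition}\label{prop_separation}
Let $\bar F=x_1^{\mu_1}\cdots x_r^{\mu_r}$ with distinct $x_i\in\Aff$.
Multiplication of forms induces isomorphisms of complete local rings
\[
  \widehat{\mathcal O}_{\Br_d,\bar F}\simeq\widehat{\bigotimes}_i\,\widehat{\mathcal O}_{\Br_{\mu_i},\,x_i^{\mu_i}},
  \qquad
  \widehat{\mathcal O}_{\Ch_d,\bar F}\simeq\widehat{\bigotimes}_i\,\widehat{\mathcal O}_{\Ch_{\mu_i},\,x_i^{\mu_i}}.
\]
\end{proposition}

\begin{proof}
In the second formula, both sides are the invariants of a complete local ring of $\Aff^d$ under the stabiliser $\prod_i\Sg_{\mu_i}$.

For the first formula, let $A$ be a finite local $\kk$-algebra.
Suppose that monic lifts $F_i$ of $x_i^{\mu_i}$ to $A$ satisfy Brill's equations.
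The trace of their product is the sum of their traces, and its characteristic polynomials are the products of theirs.
So the product satisfies Brill's equations by Proposition~\ref{prop_CH}.
We must show that every monic lift $F$ of $\bar F$ satisfying Brill's equations arises in this way, from unique $F_i$.

Put $C=(A\otimes S)/(\chi_v(v)\mid v\in V)$.
This algebra is finite over $A$, and its closed points are $x_1,\dots,x_r$.
Write $C=\prod_iC_i$ accordingly.
By Proposition~\ref{prop_CH}, the trace $\tau$ of $F$ factors through $C$.
Hence $\tau=\sum_i\tau_i$, where $\tau_i$ factors through $C_i$.

Let $v\in V$ take distinct values at the $x_i$.
By Hensel's lemma, $\chi_v=\prod_i\chi_{v,i}$ for unique monic lifts $\chi_{v,i}$ of $(T-v(x_i))^{\mu_i}$.
Consider the homomorphism
\[
  \prod_iA[T]/(\chi_{v,i})=A[T]/(\chi_v)\longrightarrow C,\qquad T\longmapsto v .
\]
It matches the two product decompositions, because idempotents are determined by their values at closed points.
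It also pulls $\tau$ back to the usual trace of the free $A$-algebra $A[T]/(\chi_v)$.
Therefore $\tau_i(1)=\mu_i$, the values $\tau_i(v^j)$ are the power sums of the roots of $\chi_{v,i}$, and $\chi_{v,i}(v)=0$ in $C_i$.

It follows that the terms of degree greater than $\mu_i$ in the series $\exp\tau_i(\log(1+v))$ vanish on a dense open subset of $V$, hence identically.
So this series is $F_i(1+v)$ for a monic form $F_i$ of degree $\mu_i$, whose trace is $\tau_i$.
We have $F=\prod_iF_i$.
For $v$ as above, the characteristic polynomial of $F_i$ is $\chi_{v,i}$.
Thus $F_i$ lifts $x_i^{\mu_i}$, and it satisfies the condition of Proposition~\ref{prop_CH} for general $v$, hence for all $v$.
Finally, the $F_i$ are unique, since a monic form is determined by its characteristic polynomials for general $v$.
\end{proof}

\section{Missing equations and invariants of hypersurfaces}\label{sec_invariants}

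By Proposition~\ref{prop_separation}, it is enough to compare the two schemes at a pure power $x^d$.
We take $x$ as the origin of $\Aff$, so that $x^d$ corresponds to the maximal ideal $\Lambda_+$.
Let
\[
   \Phi=\text{the graded dual of }\ I/(J+\Lambda_+I).
\]
By the graded Nakayama lemma, $\Br_d$ and $\Ch_d$ agree at $x^d$ if and only if $\Phi=0$.
The space $\Phi$ is a direct sum of duals of Schur modules $\Schur_\lambda V$.
In this section we bound the partitions $\lambda$ that can occur.

\subsection{Invariants of hypersurface germs}

By a \emph{form on $\mm$} we mean a homogeneous polynomial $P(f)$ in finitely many Taylor coefficients of $f\in\mm$.
We use the same letter for its polarisation, and we allow $f$ to be a formal power series.

\begin{definition}
A form $P$ on $\mm$ is an \emph{invariant} if $P((1+u)f)=P(f)$ for all $u,f\in\mm$.
It is \emph{singular along $V$} if $P(u,v,\dots,v)=0$ for all $u\in\mm$ and $v\in V$.
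\end{definition}

Differentiating $t\mapsto P(e^{tu}f)$ shows that $P$ is an invariant if and only if
\begin{equation}\label{eq_infinitesimal}
   P(uf,f,\dots,f)=0\qquad\text{for all }u,f\in\mm .
\end{equation}
Fix a basis $z,y_2,\dots,y_n$ of $V$.
It induces multigradings of $\Lambda$, of $\Phi$ and of the forms on $\mm$; the coefficient of a monomial has the multidegree of that monomial.
The coefficient $f_z$ of $z$ in $f$ is an invariant of degree one.

\begin{example}\label{ex_Hessian}
For $2\leqslant s\leqslant n$, consider the bordered Hessian in the first $s$ variables at the origin,
\[
  H_s(f)=\det\begin{pmatrix}0&\nabla f^{T}\\ \nabla f&\operatorname{Hess}f\end{pmatrix}.
\]
Multiplying $f$ by $1+u$ preserves $\nabla f$ and adds $\nabla u\,\nabla f^T+\nabla f\,\nabla u^T$ to the Hessian.
Row and column operations remove these terms, so $H_s$ is an invariant of degree $s+1$.
It does not vanish at $z+y_2^2+\dots+y_s^2$, and it is homogeneous of degree $s-1$ in the second derivatives.
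Thus $H_3$, of degree $4$, and $H_2^2$, of degree $6$, are non-zero invariants that are singular along $V$.
\end{example}

\begin{lemma}\label{lem_Weierstrass}
Let $P\neq0$ be an invariant of degree $j$ and multidegree $(a_1,\dots,a_n)$.
\begin{enumerate}
\item\label{item_first} If $P$ vanishes on $V$, then $a_1\leqslant j-1$.
\item\label{item_tail} If $P$ is singular along $V$, then $a_2+\dots+a_n\geqslant4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_z\neq0$, Weierstrass preparation gives $f=f_z\cdot(1+u)\cdot(z-h)$.
Here $u$ and $h=h(y_2,\dots,y_n)$ are power series without constant term.
Hence $P(f)=f_z^{\,j}R(h)$, where $R(h)=P(z-h)$ is a polynomial in the coefficients of $h$.
In particular, $R\neq0$.

Rescaling $z$ gives $t^{a_1}R(h)=P(tz-h)=t^jR(h/t)$.
So $R$ is homogeneous of degree $j-a_1$.
If $P$ vanishes on $V$, then $R(0)=P(z)=0$, and this degree is positive. This proves \ref{item_first}.

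If $P$ is singular along $V$, then $R$ and its first derivatives vanish at every linear $h$.
So each monomial of $R$ contains at least two coefficients of $h$ of order at least two, counted with multiplicity.
Rescaling all the $y_i$ shows that the orders of the coefficients in such a monomial add up to $a_2+\dots+a_n$. This proves \ref{item_tail}.
\end{proof}

\subsection{Two invariants attached to a functional}

The first invariant comes from the brackets with the largest number of entries.

\begin{lemma}\label{lem_top}
\leavevmode
\begin{enumerate}
\item\label{item_top}
Let $0\neq\varphi\in\Phi$, and let $j>d$ be maximal such that $\varphi$ is non-zero on $\Lambda^{(j)}$.
Then $P(f)=\varphi([f^{\times j}])$ is a non-zero invariant, singular along $V$.
\item\label{item_converse}
If there is a non-zero invariant of degree $d+1$ that is singular along $V$, then $\Phi\neq0$.
\end{enumerate}
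\end{lemma}

\begin{proof}
In \ref{item_top}, the maximum exists because $\Lambda^{(j)}$ lies in weights at least $j$.
By \eqref{eq_recursion},
\begin{equation}\label{eq_power}
  p_u[f^{\times j}]=[u,f^{\times j}]+j\,[uf,f^{\times(j-1)}].
\end{equation}
The functional $\varphi$ kills the left-hand side, which lies in $\Lambda_+I$.
It kills the first term on the right by maximality of $j$.
This gives \eqref{eq_infinitesimal}.
Also $[u,v^{\times(j-1)}]\in J$ by Lemma~\ref{lem_J}, so $P$ is singular along $V$.

For \ref{item_converse}, let $P$ be the given invariant.
Define $\varphi$ on $I$ as the polarisation of $P$ on $\Lambda^{(d+1)}$, and as zero on $\Lambda^{(j)}$ for $j>d+1$.
The elements \eqref{eq_power} with $j>d$ span $\Lambda_+I$, and $\varphi$ kills them by \eqref{eq_infinitesimal}.
It kills the generators of $J$ because $P$ is singular along $V$.
These generators and $\Lambda_+I$ span $J+\Lambda_+I$, so $\varphi$ is a non-zero element of $\Phi$.
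\end{proof}

The second invariant comes from the brackets with an entry of the largest degree.

\begin{lemma}\label{lem_block}
Let $\varphi\in\Phi$ and $k\geqslant1$.
Suppose that $\varphi$ kills every bracket with $d+1$ entries that has an entry in $\mm^{k+1}$.
Then for each $c\in S^kV$, the form $P_{\varphi,c}(f)=\varphi([c,f^{\times d}])$ is an invariant of degree $d$ that vanishes on $V$.
\end{lemma}

\begin{proof}
Apply \eqref{eq_recursion} twice and subtract:
\[
  p_u[c,f^{\times d}]-p_c[u,f^{\times d}]
  =d\,[c,uf,f^{\times(d-1)}]-d\,[u,cf,f^{\times(d-1)}].
\]
The left-hand side lies in $\Lambda_+I$, and $cf\in\mm^{k+1}$.
Hence $\varphi([c,uf,f^{\times(d-1)}])=0$, which is \eqref{eq_infinitesimal}.
The form vanishes on $V$ because $[c,v^{\times d}]\in J$.
\end{proof}

\subsection{Bounds on highest weights}

\begin{proposition}\label{prop_inequalities}
If $(\Schur_\lambda V)^*$ occurs in $\Phi$, then
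\[
   4\leqslant\lambda_2+\dots+\lambda_n\leqslant(d-1)\cdot\min(n-1,d).
\]
\end{proposition}

\begin{proof}
Let $M\subset\Phi$ be a submodule isomorphic to $(\Schur_\lambda V)^*$.
It contains a non-zero functional of multidegree $\lambda$.
The invariant attached to it by Lemma~\ref{lem_top}\ref{item_top} has the same multidegree.
So the lower bound follows from Lemma~\ref{lem_Weierstrass}\ref{item_tail}.

By \eqref{eq_recursion}, the ideal $I$ is generated by $\Lambda^{(d+1)}$.
Thus no non-zero element of $\Phi$ vanishes on $\Lambda^{(d+1)}$.
Let $k$ be the largest integer such that some $\varphi\in M$ is non-zero on a bracket with $d+1$ entries, one of which lies in $S^kV$.
Let $E$ be the $\GL(V)$-module of invariants of degree $d$ that vanish on $V$.
By Lemma~\ref{lem_block}, we obtain a non-zero equivariant map
\[
   M\longrightarrow (S^kV)^*\otimes E,\qquad\varphi\longmapsto(c\mapsto P_{\varphi,c}).
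\]
Hence $\Schur_\lambda V$ occurs in $S^kV\otimes\Schur_\nu V$ for some summand $(\Schur_\nu V)^*$ of $E$.

This summand contains an invariant of multidegree $\nu$, so $\nu_1\leqslant d-1$ by Lemma~\ref{lem_Weierstrass}\ref{item_first}.
Moreover, $\Schur_\nu V$ occurs in $S^d\mm$, hence in a tensor product of $d$ symmetric powers of $V$.
So $\nu$ has at most $d$ parts.
Pieri's rule gives $\lambda_{i+1}\leqslant\nu_i$ for all $i$, and therefore
\[
  \lambda_2+\dots+\lambda_n\leqslant\nu_1+\dots+\nu_{n-1}\leqslant(d-1)\cdot\min(n-1,d).\qedhere
\]
\end{proof}

\section{The Brill scheme and the Chow variety}\label{sec_proofs}

We now combine the local computation with the separation of factors.
We end by showing that the most direct extension of Brill's equations does not remove the nilpotents.

\subsection{Proofs of the main results}

\begin{proposition}\label{prop_pure}
The schemes $\Br_d$ and $\Ch_d$ agree at $x^d$ if and only if $(d-1)\cdot\min(n-1,d)\leqslant3$.
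\end{proposition}

\begin{proof}
If the inequality holds, then $\Phi=0$ by Proposition~\ref{prop_inequalities}.
If it fails, then either $n\geqslant3$ and $d\geqslant3$, or $n=2$ and $d\geqslant5$.
In these two cases consider, respectively,
\[
   H_3\cdot f_z^{\,d-3}\qquad\text{and}\qquad H_2^2\cdot f_z^{\,d-5}.
\]
By Example~\ref{ex_Hessian}, each is a non-zero invariant of degree $d+1$ that is singular along $V$.
Hence $\Phi\neq0$ by Lemma~\ref{lem_top}\ref{item_converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}]
Choose $\zeta_0$ that vanishes at no $x_i$, and rescale so that $x_i\in\Aff$.
By the theorem of Brill and Gordan, $\Br_d$ is reduced at $F$ if and only if the surjection
$\widehat{\mathcal O}_{\Br_d,F}\to\widehat{\mathcal O}_{\Ch_d,F}$ is an isomorphism.
By Proposition~\ref{prop_separation}, this surjection is the completed tensor product over $\kk$ of the corresponding surjections at the points $x_i^{\mu_i}$.
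It is therefore an isomorphism if and only if each of them is.
Proposition~\ref{prop_pure} now gives the theorem, since $(\mu-1)\cdot\min(n-1,\mu)$ is non-decreasing in $\mu$.
The corollary follows because the largest possible multiplicity is $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nilpotency}]
The algebra $A$ of Example~\ref{ex_exterior} is finite and local, and the cubic defined there lifts a cube.
The example shows that the $\lfloor n/3\rfloor$-th power of the nilradical of $\Br_3$ is non-zero at that cube, and so at every cube.
Take a split form of degree $d$ with $\lfloor d/3\rfloor$ distinct factors of multiplicity three.
In the completed tensor product of Proposition~\ref{prop_separation}, a product of non-zero elements from different factors is non-zero.
This proves the first claim.
For the second, use $\lfloor d/5\rfloor$ factors of multiplicity five.
The nilradical is non-zero at each of them by Proposition~\ref{prop_pure}.
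\end{proof}

\subsection{Cayley--Hamilton identities of higher degree}

Brill's equations impose the Cayley--Hamilton identity only on linear functions.
One could impose it on all polynomials of degree at most $s$ instead.
This replaces $J$ by the ideal
\[
  J_s=\bigl([u,f^{\times d}]\mid u,f\in\mm,\ \deg f\leqslant s\bigr)\subset I .
\]

\begin{proposition}
Let $n\geqslant2$ and $s\geqslant1$. Then $J_s+\Lambda_+I\neq I$ for all sufficiently large $d$.
In particular, $J_s$ does not define $\Ch_d$ at $x^d$.
\end{proposition}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem_Weierstrass}, each coefficient of $h$ is a polynomial in $1/f_z$ and finitely many coefficients of $f$.
It does not change when $f$ is multiplied by a unit.
Since $n\geqslant2$, there are infinitely many such coefficients.
On the finite-dimensional space of $f\in\mm$ with $\deg f\leqslant s$, they therefore satisfy a non-zero polynomial relation $R(h)=0$.

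For large $N$, the expression $P=f_z^NR(h)$ is a non-zero invariant of degree $N$ that vanishes on this space.
If $d+1\geqslant2N$, then $P^2f_z^{\,d+1-2N}$ is an invariant of degree $d+1$ that vanishes there together with its first derivatives.
The functional built from it in the proof of Lemma~\ref{lem_top}\ref{item_converse} is non-zero on $I$ and kills $J_s+\Lambda_+I$.
\end{proof}

In general, Brill's equations span only a part of the space of equations of $\Ch_d$ of degree $d+1$.
Our arguments do not decide whether that whole space defines $\Ch_d$ as a scheme, and we leave this question open.

\end{document}
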